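\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin = 1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\title{Convex sets have no thin bases of order five or more}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Ruzsa and Zhelezov showed that a sumset $B + B$ can contain a convex set of size $\Omega(\abs{B}^2)$, and asked whether the $k$-fold sumset $kB$ can likewise contain a convex set of size $\Omega(\abs{B}^k)$. We prove that the answer is no for every $k \geq 5$: any convex set $C \subseteq kB$ satisfies \[\abs{C} = O\left(\frac{\abs{B}^k}{(\log \abs{B})^{1/800}}\right).\] The same bound holds for $\abs{C \cap kB}$ whenever $C$ is convex and $\abs{C} \leq \abs{B}^k$, and in this form it is tight up to the power of the logarithm. The cases $k = 3$ and $k = 4$ remain open.

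    The proof uses a proximity argument to reduce the question to the multiplication table problem of Erd\H{o}s.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}

A set of real numbers whose gaps keep growing tends to have very little additive structure. Call a set $C = \{a_1 < \cdots < a_n\} \subseteq \RR$ \emph{convex} if \[a_2 - a_1 < a_3 - a_2 < \cdots < a_n - a_{n - 1}.\] Then, for instance, every convex set satisfies $\abs{C + C} = \Omega(\abs{C}^{3/2})$ \cite{ENR00}, and a conjecture of Erd\H{o}s predicts that the true exponent is $2 - o(1)$. Cushman, Demeter, and Wu \cite{CDW26} recently reached the exponent $\frac{8}{5} - o(1)$ for sums and $\frac{5}{3} - o(1)$ for differences.

One can also look for structure in the other direction, by asking how efficiently a convex set can be covered by a sumset. For $B \subseteq \RR$ and a positive integer $k$, write \[kB = \{b_1 + \cdots + b_k \mid b_1, \ldots, b_k \in B\}.\] If $C \subseteq kB$, then $B$ is called a \emph{basis of order $k$} for $C$. In this case $\abs{C} \leq \abs{B}^k$, and the basis is called \emph{thin} if this trivial bound is attained up to a constant factor. Hegarty asked whether convexity rules out thin bases of order $2$. Ruzsa and Zhelezov \cite{RZ19} showed that, surprisingly, it does not.

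\begin{theorem}[Ruzsa--Zhelezov]\label{thm:rz}
    There are arbitrarily large sets $B \subseteq \RR$ for which $B + B$ contains a convex set of size $\Omega(\abs{B}^2)$.
\end{theorem}

Bloom, F\"uhrer, and Roche-Newton \cite{BFR25} later used this construction to obtain convex sets with many three-term progressions and convex sets with no large Sidon subset. Ruzsa and Zhelezov raised the question of whether Theorem \ref{thm:rz} extends to more summands.

\begin{question}[Ruzsa--Zhelezov]\label{q:rz}
    Is it true that for each $k > 2$, there are arbitrarily large sets $B \subseteq \RR$ for which $kB$ contains a convex set of size $\Omega_k(\abs{B}^k)$?
\end{question}

To our knowledge, no upper bound of smaller order than $\abs{B}^k$ was known for any $k$.

\subsection{Our results}

We answer Question \ref{q:rz} in the negative.

\begin{theorem}\label{thm:main}
    Let $k \geq 5$, and let $B \subseteq \RR$ be a finite set with $\abs{B} \geq 2$. Then every convex set $C \subseteq kB$ satisfies \[\abs{C} = O\left(\frac{\abs{B}^k}{(\log \abs{B})^{1/800}}\right).\]
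\end{theorem}

In other words, for $k \geq 5$, a basis of order $k$ for a convex set of size $n$ must have $\Omega_k(n^{1/k}(\log n)^{1/(800k)})$ elements. We have not tried to optimize the exponent $\frac{1}{800}$.

We deduce Theorem \ref{thm:main} from a statement about three summands of unequal sizes, in which the convex set only needs to be partially covered.

\begin{theorem}\label{thm:three-sets}
    Let $N \geq 2$ and $M \geq N^2(\log N)^2$ be integers, and let $K \geq 1$. Let $X, Y, Z \subseteq \RR$ be sets with $\abs{X}, \abs{Y} \leq N$ and $\abs{Z} \leq M$. If there is a convex set $C$ with \[\abs{C} \leq KN^2M \quad \text{and} \quad \abs{C \cap (X + Y + Z)} \geq \frac{N^2M}{K},\] then $K = \Omega((\log N)^{1/800})$.
\end{theorem}

\begin{corollary}\label{cor:robust}
    Let $k \geq 5$ and $N \geq 2$ be integers. Then for every set $B \subseteq \RR$ with $\abs{B} \leq N$ and every convex set $C$ with $\abs{C} \leq N^k$, we have \[\abs{C \cap kB} = O\left(\frac{N^k}{(\log N)^{1/800}}\right).\]
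\end{corollary}

\begin{remark}
    We do not know whether convex sets can have thin bases of order $3$ or $4$. Order $4$ corresponds to $M = N^2$ in Theorem \ref{thm:three-sets}, which misses our hypothesis by a factor of $(\log N)^2$.
\end{remark}

\subsection{Constructions}\label{subsec:constructions}

The saving in Corollary \ref{cor:robust} cannot be improved to more than a power of $\log N$.

\begin{prop}\label{prop:logs}
    For each $k$ and all sufficiently large $N$, there are a set $B$ of size $N$ and a convex set $C$ of size $N^k$ such that \[\abs{C \cap kB} = \Omega_k\left(\frac{N^k}{(\log N)^k}\right).\]
\end{prop}

The convex set in Proposition \ref{prop:logs} is not contained in $kB$, so Theorem \ref{thm:main} itself may well hold with a power saving. The best construction we have with $C \subseteq kB$ is the following extension of Theorem \ref{thm:rz}.

\begin{prop}\label{prop:digits}
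    For each $k \geq 2$, there are arbitrarily large sets $B \subseteq \RR$ for which $kB$ contains a convex set of size $\Omega_k(\abs{B}^{\lfloor k/2 \rfloor + 1})$.
\end{prop}

\subsection{Overview of techniques}\label{subsec:overview}

Two elements $a_i < a_j$ of a convex set have both a \emph{difference} $a_j - a_i$ and an \emph{index distance} $j - i$. Convexity implies that pairs with the same difference have distinct index distances; this observation appears, for example, in \cite{BFR25}. Now suppose that $C$ is dense in $X + Y + Z$. If $z$ and $z^+$ are nearby elements of $Z$, then the difference $z^+ - z$ occurs in $C$ about $N^2$ times, and the corresponding index distances have size about $N^2$. So these index distances make up a dense set of integers.

Our main step is to show that many of them are products of two integers of size about $N$. This is a contradiction, because the multiplication table has density zero. To find the factorization, we compare $z^+ - z$ with a much shorter difference, between two nearby elements of $Y + Z$. This shorter difference occurs about $N$ times, with index distances of size about $N$. Since $C$ is locally very close to an arithmetic progression, the long index distances are nearly proportional to the short ones, and integrality forces them to be exactly proportional.

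For this comparison we need pairs that are close in five senses at once. We find them by \emph{proximity}: along a chain on which several quantities are monotone, each of them telescopes, so most consecutive pairs are close with respect to all of them. This idea was used for sumsets by Ruzsa, Shakan, Solymosi, and Szemer\'edi \cite{RSSS19}, and for the Elekes--Szab\'o problem by Solymosi and Zahl \cite{SZ24}. The form we need, which treats a real-valued increasing function alongside several ranks, appears in work of Das, Pohoata, and Sheffer \cite[Section 5]{DPS24}.

Section \ref{sec:prelims} collects the tools we use, and Section \ref{sec:warmup} illustrates the argument on an example. In Section \ref{sec:outline} we break the proof of Theorem \ref{thm:three-sets} into three lemmas, which are proved in Sections \ref{sec:gaps}--\ref{sec:factor} and combined in Section \ref{sec:conclusion}. The two constructions are given in Section \ref{sec:additional}.

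\section{Preliminaries}\label{sec:prelims}

We write $[n] = \{1, \ldots, n\}$, and all logarithms are natural. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute unless a subscript or the text indicates otherwise. For a convex set $C = \{a_1 < \cdots < a_n\}$, we denote the gaps by \[g_i = a_{i + 1} - a_i \quad (1 \leq i < n),\] so that $0 < g_1 < \cdots < g_{n - 1}$.

\subsection{Repeated differences in a convex set}

If $w > 0$ and $a_i + w \in C$, we let $d_w(i)$ be the positive integer for which \[a_{i + d_w(i)} = a_i + w.\]

\begin{fact}\label{fact:distinct}
    For fixed $w > 0$, the function $d_w$ is strictly decreasing on its domain. In particular, it is injective.
\end{fact}

\begin{proof}
    Let $i < j$, and write $u = d_w(i)$ and $v = d_w(j)$. If $u \leq v$, then \[w = g_i + \cdots + g_{i + u - 1} < g_j + \cdots + g_{j + u - 1} \leq g_j + \cdots + g_{j + v - 1} = w,\] which is absurd.
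\end{proof}

\subsection{The multiplication table}

Erd\H{o}s \cite{Erd60} found the power of the logarithm in the following bound, and Ford \cite{For08} determined the exact order of magnitude. We only need the upper bound, and we drop Ford's additional saving of $(\log\log T)^{3/2}$.

\begin{theorem}[Erd\H{o}s, Ford]\label{thm:table}
    For $T \geq 3$, the number of distinct products of two positive integers not exceeding $T$ is \[O\left(\frac{T^2}{(\log T)^{\delta}}\right), \quad \text{where } \delta = 1 - \frac{1 + \log\log 2}{\log 2} = 0.086\ldots.\]
\end{theorem}

\subsection{Nearly proportional integers}

The last tool is a variant of a classical lemma of Vinogradov (compare \cite[Lemma 3.2]{GT12}). We include the short proof.

\begin{lemma}\label{lem:vinogradov}
    Let $\rho \in \RR$, and let $S$ be a set of $s \geq 2$ pairs $(u, U)$ of positive integers whose first coordinates are distinct and at most $H$. Suppose that every pair in $S$ satisfies \[\abs{\rho u - U} \leq \frac{s^2}{32H^2}.\] Then there are positive integers $p$ and $q \leq 2H/s$ such that $qU = pu$ for at least half of the pairs in $S$.
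\end{lemma}

\begin{proof}
    Write $\eta = s^2/(32H^2)$. By the pigeonhole principle, there are pairs $(u_1, U_1), (u_2, U_2) \in S$ for which $q = u_2 - u_1$ satisfies $1 \leq q \leq H/(s - 1) \leq 2H/s$. Let $p = U_2 - U_1$ and $\theta = \rho q - p$, so that $\abs{\theta} \leq 2\eta$. Since $s \leq H$, we have \[q\eta \leq \frac{s}{16H} < \frac{1}{2}.\]

    For a pair $(u, U) \in S$, consider the integer $m = qU - pu$. It satisfies
    \begin{equation}
        \abs{\theta u - m} = q\abs{\rho u - U} \leq q\eta.\label{eqn:theta}
    \end{equation}
    We count the pairs with $m \neq 0$. If $\theta = 0$, there are none. Otherwise, \eqref{eqn:theta} shows that a nonzero $m$ has the same sign as $\theta$ and satisfies $\abs{m} \leq 2\abs{\theta}u \leq 2\abs{\theta}H$. So there are at most $2\abs{\theta}H$ nonzero values of $m$, and by \eqref{eqn:theta} each of them arises from at most $2q\eta/\abs{\theta} + 1$ values of $u$. The number of pairs with $m \neq 0$ is therefore at most \[4q\eta H + 2\abs{\theta}H \leq 8q\eta H \leq \frac{s}{2}.\] The remaining pairs satisfy $qU = pu$, which also shows that $p$ is positive.
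\end{proof}

\section{Warmup: logarithms of integers}\label{sec:warmup}

Before starting the proof, we look at an example in which each of its steps is visible. Nothing in this section is used later. Let \[C = \{-\log j \mid j \in [N^2M]\}, \quad X = Y = \{-\log j \mid j \in [N]\}, \quad Z = \{-\log j \mid j \in [M]\}.\] Then $C$ is convex and contains $X + Y + Z$. The index distance between $-\log j$ and $-\log j'$ is $\abs{j - j'}$.

Fix two consecutive elements $z = -\log(t + 1)$ and $z^+ = -\log t$ of $Z$, and let $x = -\log \alpha$ and $y = -\log \beta$ vary. The index distance between $x + y + z$ and $x + y + z^+$ is \[U = \alpha\beta(t + 1) - \alpha\beta t = \alpha\beta.\] As Fact \ref{fact:distinct} predicts, different values of $x + y$ give different values of $U$. But $U$ lies in the multiplication table, so $x + y$ takes only $o(N^2)$ values. This is why $X + Y + Z$ cannot be dense in $C$.

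In a general convex set there are no integers $\alpha$ and $\beta$ to begin with, so we have to recover them from the index distances. To do so, we move from $y + z = -\log(\beta(t + 1))$ to the next element of $Y + Z$, say $-\log(\beta(t + 1) - q)$. After adding $x$, this short step has index distance $u = q\alpha$. Thus \[qU = \beta u,\] where $q$ and $\beta$ do not depend on $x$. This is exactly the kind of relation that Lemma \ref{lem:vinogradov} produces, and the rest of the proof is devoted to reaching a situation where that lemma applies.

\section{Outline of the proof}\label{sec:outline}

Let $C$, $X$, $Y$, and $Z$ be as in Theorem \ref{thm:three-sets}. By adding elements, we may assume $\abs{X} = \abs{Y} = N$ and $\abs{Z} = M$. Since $K \geq 1$, it suffices to reach a contradiction under the assumption that $N$ is larger than an absolute constant and
\begin{equation}
    K \leq (\log N)^{1/800}.\label{eqn:assume}
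\end{equation}
We keep this assumption through Section \ref{sec:factor}. Write \[n = \abs{C}, \quad V = N^2M, \quad L = 8K^3.\] Then $n \leq KV \leq M^3$. Since $(\log t)/t$ is decreasing for $t \geq 3$ and $M \geq N^2(\log N)^2$, we get
\begin{equation}
    \frac{\log n}{M} \leq \frac{3\log M}{M} \leq \frac{9}{N^2\log N}.\label{eqn:logn}
\end{equation}

For a triple $e = (x, y, z) \in X \times Y \times Z$, write $\sigma(e) = x + y + z$. If $\sigma(e) \in C$, let $\iota(e)$ be its index, so that $\sigma(e) = a_{\iota(e)}$.

The gaps of $C$ could grow arbitrarily quickly. The first step is to pass to a portion of $C$ on which they do not.

\begin{lemma}\label{lem:gaps}
    There is a set $E \subseteq X \times Y \times Z$ with $\abs{E} \geq V/L$ such that the sums $\sigma(e)$ for $e \in E$ are distinct elements of $C \setminus \{a_n\}$, and \[g_{\iota(e')} \leq n g_{\iota(e)} \quad \text{for all } e, e' \in E.\]
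\end{lemma}

Next, we use proximity to find one long difference $W$ which occurs about $N^2$ times, and to group its occurrences into sets of size about $N$ which also share a short difference.

\begin{lemma}\label{lem:proximity}
    There are a real number $W > 0$, real numbers $w_1, \ldots, w_r \in (0, W]$, and pairwise disjoint sets $I_1, \ldots, I_r \subseteq [n]$ with \[\abs{I_j} \geq \frac{N}{576L^3} \text{ for each $j$} \quad \text{and} \quad \sum_{j = 1}^r \abs{I_j} \geq \frac{N^2}{48L^2},\] such that for all $j \in [r]$ and $i \in I_j$, both $a_i + w_j$ and $a_i + W$ belong to $C \setminus \{a_n\}$, and
    \begin{align}
        d_{w_j}(i) &\leq 12L^2N, & d_W(i) &\leq 12L^2N^2, & \log g_{i + d_W(i)} - \log g_i &\leq \frac{12L\log n}{M}.\label{eqn:close}
    \end{align}
\end{lemma}

The last inequality in \eqref{eqn:close} says that the gaps of $C$ are almost constant between $a_i$ and $a_i + W$. This lets us apply Lemma \ref{lem:vinogradov} within each set $I_j$.

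\begin{lemma}\label{lem:factor}
    Let $T = 576^3L^{10}N$. For each $j \in [r]$, at least half of the indices $i \in I_j$ have the property that $d_W(i)$ is a product of two positive integers not exceeding $T$.
\end{lemma}

Since the numbers $d_W(i)$ are distinct, Lemmas \ref{lem:proximity} and \ref{lem:factor} give more products than Theorem \ref{thm:table} allows.

\section{Controlling the gaps}\label{sec:gaps}

Here we prove Lemma \ref{lem:gaps}. The idea is that the two middle terms of an additive quadruple have comparable gaps, and that $C$ has many additive quadruples.

\begin{claim}\label{claim:middle}
    If $h < i < j < \ell$ and $a_h + a_\ell = a_i + a_j$, then $g_i \leq g_j \leq ng_i$.
\end{claim}

\begin{proof}
    The first inequality holds by convexity. For the second, \[g_j \leq a_\ell - a_j = a_i - a_h \leq (i - h)g_i \leq ng_i.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gaps}]
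    For each element of $C \cap (X + Y + Z)$, choose one triple with that sum, and let $E_0$ be the set of chosen triples. Then $\abs{E_0} \geq V/K$. We view $E_0$ as the edge set of a bipartite graph with parts $X \times Y$ and $Z$.

    By two applications of the Cauchy--Schwarz inequality, the number of tuples $(v, v', z, z') \in (X \times Y)^2 \times Z^2$ in which both $v$ and $v'$ are adjacent to both $z$ and $z'$ is at least \[\frac{\abs{E_0}^4}{V^2} \geq \frac{\abs{E_0}^2}{K^2}.\] At most $M\abs{E_0}$ of these tuples have $v = v'$, and at most $N^2\abs{E_0} \leq M\abs{E_0}$ have $z = z'$. By \eqref{eqn:assume} we have $N^2 \geq 4K^3$, so $2M\abs{E_0} \leq \abs{E_0}^2/(2K^2)$. Each $4$-cycle accounts for four of the remaining tuples, so the graph has at least $\abs{E_0}^2/(8K^2)$ cycles of length $4$.

    Consider such a cycle, with vertices $(x, y)$, $(x', y')$, $z$, and $z'$. Its four edges have distinct sums, so we may label the vertices so that $x + y < x' + y'$ and $z < z'$. Then $(x, y, z)$ has the smallest sum and $(x', y', z')$ has the largest. We call the other two edges the \emph{lower middle} and \emph{upper middle} edges, according to their sums. They are opposite edges, so together they determine the cycle. Their sums add up to the same value as those of the two extreme edges, so Claim \ref{claim:middle} applies to them.

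    By averaging, some $e_0 \in E_0$ is the lower middle edge of at least $\abs{E_0}/(8K^2) \geq V/L$ cycles. Let $E$ be the set of upper middle edges of these cycles, so that $\abs{E} \geq V/L$. Every $e \in E$ has $\iota(e) < n$, and Claim \ref{claim:middle} gives $g_{\iota(e_0)} \leq g_{\iota(e)} \leq ng_{\iota(e_0)}$. The lemma follows.
\end{proof}

\section{Finding close pairs}\label{sec:proximity}

We now prove Lemma \ref{lem:proximity}. Let $E$ be the set from Lemma \ref{lem:gaps}, ordered by the values of $\sigma$.

\subsection{Two kinds of successors}

Call the set of triples in $E$ with given $x$ and $y$ a \emph{line}, and the set of triples in $E$ with given $x$ a \emph{plane}. There are at most $N^2$ lines and at most $N$ planes. For $e = (x, y, z) \in E$, let \[e^+ = (x, y, z^+) \quad \text{and} \quad e^\circ = (x, y^\circ, z^\circ)\] be the next triple in its line and the next triple in its plane, when these exist. If $e^+$ exists, then so does $e^\circ$, and
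\begin{equation}
    \sigma(e) < \sigma(e^\circ) \leq \sigma(e^+).\label{eqn:order}
\end{equation}

Besides the index $\iota(e)$, we keep track of three quantities. Let $\gamma(e) = \log g_{\iota(e)}$. Let $r_1(e) \in [M]$ be the position of $z$ when $Z$ is listed in increasing order. Finally, list the pairs in $Y \times Z$ in nondecreasing order of their sums, breaking ties arbitrarily, and let $r_2(e) \in [NM]$ be the position of $(y, z)$ in this list.

We call $e \in E$ \emph{good} if $e^+$ exists and
\begin{align}
    r_1(e^+) - r_1(e) &\leq 12L, & \iota(e^+) - \iota(e) &\leq 12L^2N^2, & \gamma(e^+) - \gamma(e) &\leq \frac{12L\log n}{M},\label{eqn:good-line} \\
    r_2(e^\circ) - r_2(e) &\leq 12L, & \iota(e^\circ) - \iota(e) &\leq 12L^2N.\label{eqn:good-plane}
\end{align}

\begin{claim}\label{claim:good}
    At least $V/(2L)$ triples are good.
\end{claim}

\begin{proof}
    Suppose that a function is increasing along each of $m$ chains and takes values in an interval of length $R$. Its increments along these chains are nonnegative and sum to at most $mR$, so at most $mR/\lambda$ of them exceed $\lambda$.

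    The functions $r_1$, $\iota$, and $\gamma$ are increasing along lines. The functions $r_2$ and $\iota$ are increasing along planes, because the values of $y + z$ in a plane are distinct. Also, $\iota$ is at most $n \leq LV$, and $\gamma$ takes values in an interval of length $\log n$ by Lemma \ref{lem:gaps}. So the five conditions have the following parameters.
    \[\begin{array}{c|ccc}
        \text{condition} & m & R & \lambda \\ \hline
        r_1 \text{ on lines} & N^2 & M & 12L \\
        \iota \text{ on lines} & N^2 & LV & 12L^2N^2 \\
        \gamma \text{ on lines} & N^2 & \log n & 12L(\log n)/M \\
        r_2 \text{ on planes} & N & NM & 12L \\
        \iota \text{ on planes} & N & LV & 12L^2N
    \end{array}\]
    In every row we have $mR/\lambda = V/(12L)$. Moreover, the number of triples $e$ for which $e^+$ does not exist is at most $N^2 \leq V/(12L)$. Hence at most $6 \cdot V/(12L) = V/(2L)$ triples are not good, while $\abs{E} \geq V/L$.
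\end{proof}

\subsection{Proof of Lemma \ref{lem:proximity}}

By the first condition in \eqref{eqn:good-line}, the pair $(z, z^+)$ takes at most $12LM$ values on good triples. So by Claim \ref{claim:good}, there is a set $G$ of at least \[\frac{V}{2L \cdot 12LM} = \frac{N^2}{24L^2}\] good triples which all have the same $z$ and $z^+$. We set $W = z^+ - z$.

Next, we partition $G$ according to the value of $(y, y^\circ, z^\circ)$. There are $N$ choices for $y$, and then by the first condition in \eqref{eqn:good-plane} there are at most $12L$ choices for $(y^\circ, z^\circ)$. So there are at most $12LN$ parts. The parts of size less than $N/(576L^3)$ contain at most \[12LN \cdot \frac{N}{576L^3} = \frac{N^2}{48L^2}\] triples in total. Let $G_1, \ldots, G_r$ be the other parts; together they contain at least $N^2/(48L^2)$ triples.

Let $I_j = \iota(G_j)$. Since $\iota$ is injective on $E$, these sets are disjoint and have the required sizes. Let $w_j$ be the common value of $(y^\circ + z^\circ) - (y + z)$ on $G_j$, which lies in $(0, W]$ by \eqref{eqn:order}. If $e \in G_j$ and $i = \iota(e)$, then \[a_i + w_j = \sigma(e^\circ) \quad \text{and} \quad a_i + W = \sigma(e^+),\] and both of these belong to $C \setminus \{a_n\}$. Thus $d_{w_j}(i) = \iota(e^\circ) - \iota(e)$ and $d_W(i) = \iota(e^+) - \iota(e)$, and \eqref{eqn:close} follows from \eqref{eqn:good-line} and \eqref{eqn:good-plane}. \qed

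\section{Factoring the index distances}\label{sec:factor}

It remains to prove Lemma \ref{lem:factor}. Fix $j \in [r]$, and write \[s = \abs{I_j}, \quad H = 12L^2N, \quad \rho = \frac{W}{w_j}.\] Note that $s \geq N/(576L^3) \geq 2$ by \eqref{eqn:assume}. For $i \in I_j$, write $u_i = d_{w_j}(i)$ and $U_i = d_W(i)$. Then $u_i \leq U_i$ since $w_j \leq W$. The numbers $u_i$ are at most $H$, and they are distinct by Fact \ref{fact:distinct}.

\begin{claim}\label{claim:proportional}
    For all $i \in I_j$, we have $\abs{\rho u_i - U_i} = O(L^3/\log N)$.
\end{claim}

\begin{proof}
    The quotient $w_j/u_i$ is the average of $g_i, \ldots, g_{i + u_i - 1}$, and $W/U_i$ is the average of $g_i, \ldots, g_{i + U_i - 1}$. Since the gaps increase, \[g_i \leq \frac{w_j}{u_i} \leq \frac{W}{U_i} \leq g_{i + U_i}.\] Let $\eps = 12L(\log n)/M$. By \eqref{eqn:logn} we have $\eps \leq 108L/(N^2\log N) \leq 1$. So the last inequality in \eqref{eqn:close} gives \[1 \leq \frac{\rho u_i}{U_i} = \frac{W/U_i}{w_j/u_i} \leq \exp(\eps) \leq 1 + 2\eps.\] Multiplying by $U_i \leq 12L^2N^2$, we obtain \[0 \leq \rho u_i - U_i \leq 24\eps L^2N^2 \leq \frac{2592L^3}{\log N}.\qedhere\]
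\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:factor}]
    We have $s/H = \Omega(L^{-5})$, so $s^2/(32H^2) = \Omega(L^{-10})$. By \eqref{eqn:assume}, we also have $L^{13} = O((\log N)^{39/800})$. So for large $N$, Claim \ref{claim:proportional} shows that the pairs $(u_i, U_i)$ satisfy the hypothesis of Lemma \ref{lem:vinogradov}. We obtain positive integers $p$ and $q \leq 2H/s$ such that
    \begin{equation}
        qU_i = pu_i\label{eqn:exact}
    \end{equation}
    for at least $s/2$ indices $i \in I_j$.

    Since the numbers $u_i$ are distinct, one of these indices has $u_i \geq s/2$. For this index, \eqref{eqn:exact} gives \[p = \frac{qU_i}{u_i} \leq \frac{2H}{s} \cdot 12L^2N^2 \cdot \frac{2}{s} = \frac{576L^4N^3}{s^2} \leq 576^3L^{10}N = T.\] After dividing $p$ and $q$ by their greatest common divisor, we may assume that they are coprime. Then for every $i$ satisfying \eqref{eqn:exact}, the integer $q$ divides $u_i$. So $U_i = p \cdot (u_i/q)$ is a product of two positive integers, with $p \leq T$ and $u_i/q \leq H \leq T$.
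\end{proof}

\section{Completing the proofs}\label{sec:conclusion}

\subsection{Proof of Theorem \ref{thm:three-sets}}

Suppose that $N$ is large and \eqref{eqn:assume} holds. By Lemmas \ref{lem:proximity} and \ref{lem:factor}, there are at least $N^2/(96L^2)$ indices $i$ for which $d_W(i)$ is a product of two positive integers not exceeding $T$. These products are distinct by Fact \ref{fact:distinct}. Since $T \geq N$ and $T = O(L^{10}N)$, Theorem \ref{thm:table} gives \[\frac{N^2}{96L^2} = O\left(\frac{L^{20}N^2}{(\log N)^\delta}\right).\] Rearranging and using \eqref{eqn:assume}, we get \[(\log N)^\delta = O(L^{22}) = O(K^{66}) = O((\log N)^{66/800}).\] But $\frac{66}{800} = 0.0825 < \delta$, so this is false for large $N$. \qed

\subsection{Proofs of Corollary \ref{cor:robust} and Theorem \ref{thm:main}}

For Corollary \ref{cor:robust}, we may assume $C \cap kB$ is nonempty. We apply Theorem \ref{thm:three-sets} with \[X = Y = B, \quad Z = (k - 2)B, \quad M = N^{k - 2}, \quad K = \frac{N^k}{\abs{C \cap kB}}.\] Here $M \geq N^3 \geq N^2(\log N)^2$ because $k \geq 5$. We also have $K \geq 1$, so $\abs{C} \leq N^k \leq KN^2M$. The conclusion $K = \Omega((\log N)^{1/800})$ is the claimed bound.

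For Theorem \ref{thm:main}, if $C \subseteq kB$ then $\abs{C} \leq \abs{B}^k$, so Corollary \ref{cor:robust} applies with $N = \abs{B}$. \qed

\section{Additional proofs}\label{sec:additional}

\subsection{Proof of Proposition \ref{prop:logs}}

Let $C = \{-\log j \mid j \in [N^k]\}$ and $B = \{-\log j \mid j \in [N]\}$. The gaps of $C$ are the numbers $\log\frac{j}{j - 1}$, listed in decreasing order of $j$, so $C$ is convex. We have $kB \subseteq C$. Different sets of $k$ primes in $[N]$ have different products, so by Chebyshev's estimate for the number of primes $\pi(N)$, \[\abs{C \cap kB} \geq \binom{\pi(N)}{k} = \Omega_k\left(\frac{N^k}{(\log N)^k}\right).\] This proves the proposition. \qed

\subsection{Proof of Proposition \ref{prop:digits}}

Adding $0$ to $B$ shows that the statement for an even $k$ implies the statement for $k + 1$. The case $k = 2$ is Theorem \ref{thm:rz}, so we assume that $k \geq 4$ is even. In this subsection, implicit constants may depend on $k$.

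As in \cite{RZ19} and \cite{BFR25}, we glue together translated pieces of a parabola. We represent their elements using the interpolation trick from Toom's multiplication algorithm \cite{Too63}. Let $m$ be a large integer, and set \[D = m^{k/2}, \quad \Pi = \prod_{j = 0}^{k - 1}(m - j), \quad c_d = mD^2d - \Pi d^2.\] Note that $D \geq m^2$ and $\Pi = D^2 + O(D^2/m)$.

\begin{claim}\label{claim:basis}
    There is a set $B$ of size $O(m)$ such that $i^2 + c_d \in kB$ for all integers $d$ and $i$ with $m < d \leq 2m$ and $(d - 1)D < i \leq dD$.
\end{claim}

\begin{proof}
    Writing $dD - i$ in base $m$, we find a polynomial $P \in \ZZ[t]$ of degree $k/2$ with leading coefficient $d$, all coefficients $O(m)$, and $P(m) = i$. The polynomial \[Q(t) = P(t)^2 - d^2\prod_{j = 0}^{k - 1}(t - j)\] has degree less than $k$, and $Q(j) = P(j)^2$ for $0 \leq j < k$. By Lagrange interpolation applied to $Q$ and to $P$, there are real numbers $\lambda_j$ and $\mu_j$, depending only on $m$ and $k$, such that \[i^2 - \Pi d^2 = Q(m) = \sum_{j = 0}^{k - 1}\lambda_jP(j)^2 \quad \text{and} \quad d = \sum_{j = 0}^{k - 1}\mu_jP(j).\] Each $P(j)$ is an integer of absolute value $O(m)$. So we can take $B$ to consist of the numbers $\lambda_jt^2 + mD^2\mu_jt$, where $0 \leq j < k$ and $t$ ranges over the integers of that size.
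\end{proof}

We now choose a convex set among the numbers in Claim \ref{claim:basis}. For $m \leq d \leq 2m$, let \[\Delta_d = c_d - c_{d + 1}, \quad b_d = \left\lfloor\frac{\Delta_d}{2dD}\right\rfloor, \quad h_d = \left\lceil\frac{\Delta_d - b_d^2}{2(b_d - 1)}\right\rceil, \quad \ell_{d + 1} = h_d + b_d.\] We have $\Delta_d = (2d + 1)\Pi - mD^2 = (2d - m)D^2 + O(D^2)$, so \[b_d = \left(1 - \frac{m}{2d}\right)D + O\left(\frac{D}{m}\right).\] In particular, $0.4D \leq b_d \leq 0.8D$ for large $m$. Since $\Delta_d = 2dD(b_d + O(1))$, we also get \[h_d = dD - \frac{b_d}{2} + O(m) \quad \text{and} \quad \ell_{d + 1} = dD + \frac{b_d}{2} + O(m).\] So for $m < d \leq 2m$, the interval $[\ell_d, h_d]$ is contained in $((d - 1)D, dD]$ and has length at least $0.1D$. By Claim \ref{claim:basis}, the block \[C_d = \{i^2 + c_d \mid i \in \ZZ,\ \ell_d \leq i \leq h_d\}\] is contained in $kB$.

The gaps within $C_d$ increase from $2\ell_d + 1$ to $2h_d - 1$. For $m < d < 2m$, the first element of $C_{d + 1}$ exceeds the last element of $C_d$ by \[\ell_{d + 1}^2 - h_d^2 - \Delta_d = 2h_d + \bigl(2(b_d - 1)h_d + b_d^2 - \Delta_d\bigr).\] By the definition of $h_d$, the expression in parentheses lies in $[0, 2b_d)$. So this gap lies in $[2h_d, 2\ell_{d + 1})$, strictly between the last gap of $C_d$ and the first gap of $C_{d + 1}$. Hence the union of the blocks is convex. It has size $\Omega(mD) = \Omega(m^{k/2 + 1})$, while $\abs{B} = O(m)$. \qed

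\begin{thebibliography}{RSSS19}

\bibitem[BFR25]{BFR25}
T. F. Bloom, J. F\"uhrer, and O. Roche-Newton.
Additive structure in convex sets.
arXiv:2509.01568, 2025.

\bibitem[CDW26]{CDW26}
A. Cushman, C. Demeter, and S. Wu.
Near optimal three-fold additive energy bound for points on convex curves.
arXiv:2608.12316, 2026.

\bibitem[DPS24]{DPS24}
S. Das, C. Pohoata, and A. Sheffer.
Expanding polynomials for sets with additive structure.
arXiv preprint, 2024.

\bibitem[ENR00]{ENR00}
G. Elekes, M. B. Nathanson, and I. Z. Ruzsa.
Convexity and sumsets.
\emph{J. Number Theory}, 83:194--201, 2000.

\bibitem[Erd60]{Erd60}
P. Erd\H{o}s.
An asymptotic inequality in the theory of numbers (in Russian).
\emph{Vestnik Leningrad. Univ.}, 15:41--49, 1960.

\bibitem[For08]{For08}
K. Ford.
The distribution of integers with a divisor in a given interval.
\emph{Ann. of Math.}, 168:367--433, 2008.

\bibitem[GT12]{GT12}
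B. Green and T. Tao.
The quantitative behaviour of polynomial orbits on nilmanifolds.
\emph{Ann. of Math.}, 175:465--540, 2012.

\bibitem[RSSS19]{RSSS19}
I. Z. Ruzsa, G. Shakan, J. Solymosi, and E. Szemer\'edi.
On distinct consecutive differences.
arXiv:1910.02159, 2019.

\bibitem[RZ19]{RZ19}
I. Z. Ruzsa and D. Zhelezov.
Convex sequences may have thin additive bases.
\emph{Mosc. J. Comb. Number Theory}, 8:43--46, 2019.

\bibitem[SZ24]{SZ24}
J. Solymosi and J. Zahl.
Improved Elekes--Szab\'o type estimates using proximity.
\emph{J. Combin. Theory Ser. A}, 201:105813, 2024.

\bibitem[Too63]{Too63}
A. L. Toom.
The complexity of a scheme of functional elements realizing the multiplication of integers.
\emph{Dokl. Akad. Nauk SSSR}, 150:496--498, 1963.

\end{thebibliography}

\end{document}
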